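\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4}

\def\E{{\rm E}_{10}}
\def\KE{{{\rm K}(\E)}}
\def\fk{\mathfrak{k}}
\def\fh{\mathfrak{h}}
\def\fn{\mathfrak{n}}
\def\fq{\mathfrak{q}}
\def\fs{\mathfrak{s}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\usp{\mathfrak{usp}}
\def\SU{{\rm SU}}
\def\tr{{\rm tr}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cI{{\cal I}}
\def\one{{\bf 1}}
\def\tri{{\bf 3}}
\def\atri{{\bar{\bf 3}}}
\def\six{{\bf 6}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Standard Model Gauge Fields and the Topology of $\KE$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meissner and Nicolai have realized the Standard Model gauge group and a
family SU(3) on the fermions of $N=8$ supergravity, at one spatial point,
inside a finite-dimensional quotient of $\KE$. We extend this realization
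to space-time dependent gauge transformations and gauge fields, and
determine exactly which of them come from $\KE$ itself. On a closed oriented
four-manifold a Standard Model gauge field does so if and only if its
instanton numbers and hypercharge flux obey $4k_c=3k_w+53f^2$. For color and
family fields the condition is $k_c=k_f$, a topological form of Gell-Mann's
locking of the two groups. We also prove that the quotient cannot be
dispensed with: whatever the quantum numbers of the gravitinos, the Standard
Model action lifts neither to a subgroup nor to a Lie subalgebra of $\KE$.
\end{abstract}
\maketitle

The R-symmetry SU(8) of $N=8$ supergravity \cite{CJ} is too small to give the
48 spin-$\frac12$ fermions left over after supersymmetry breaking the quantum
numbers of three families of quarks and leptons. Gell-Mann \cite{GM} matched
them under the diagonal subgroup of color and a family group SU(3)$_f$, with
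electric charges that are wrong by $\pm\frac16$. The generator $\cI$ which
repairs the charges \cite{MN15} can be obtained from $\KE$ \cite{KN15}, the
involutory subgroup of the conjectured symmetry $\E$ of M theory \cite{DHN}.
Meissner and Nicolai \cite{MN18,MN25} then obtained in the same way the whole
gauge group of the Standard Model (SM), as well as SU(3)$_f$. Their
construction concerns the fermions at a single spatial point, and it places
these groups in the quotient through which $\KE$ acts on the fermions
\cite{KNV}. In this Letter we treat arbitrary gauge transformations and gauge
fields, and give a necessary and sufficient condition for them to come from
$\KE$. We also settle whether the SM group, with this action, can be a
subgroup of $\KE$.

Both questions arise because the fermionic representation is unfaithful. Each
SM transformation has infinitely many preimages in $\KE$, and the choice
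among them affects the bosonic fields \cite{KN15}. We call a consistent choice
a {\em lift}. For a gauge transformation, consistency means continuous
dependence on the point, and for a group or Lie algebra it means that
products or commutators are preserved. It was noted already in \cite{DKN} that
the quotient $\so(32)$ defined by the Dirac spinor is not a subalgebra. This
does not decide the matter for the much smaller SM algebra, of which even
$\su(8)$ contains copies, and to our knowledge its lifting problem has not
been solved before. Our results are the statements (I), (II) and (III) below.
They are kinematical, and they refer to the standard, uncompleted Kac--Moody
algebra and group.

Let us first recall the two basic representations \cite{DKN,dBHP}, in the form
given to them in \cite{KN13,LK}. Let $\Lambda$ be the root lattice of $\E$,
which is even and unimodular of signature $(9,1)$, with simple roots
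$\alpha_1,\dots,\alpha_{10}$, and put $\fh=\Lambda\otimes\RR$. The real roots
are the vectors $\alpha\in\Lambda$ with $\alpha^2=2$ \cite{Kac}. The Lie
algebra $\fk$ of $\KE$ is generated by $x_i=e_i-f_i$, and
$[x_j,[x_j,x_i]]=-x_i$ for adjacent nodes. On the Dirac spinor $S=\RR^{32}$
the generator $x_\alpha$ belonging to a real root acts as
$\frac12\Gamma(\alpha)$. Here $\Gamma(\alpha)$ is antisymmetric, squares to
$-1$, and up to sign depends only on $\alpha$ modulo $2\Lambda$. The matrices
$\Gamma(\alpha_i)$ generate $\so(32)$. The physical fermions form the
vector-spinor $V=\fh\otimes S$, on which
\beq\label{RS}
\rho(x_\alpha)=\pm\big(\tfrac12-\alpha\alpha^T\big)\otimes\Gamma(\alpha)\,,
\eeq
where $\alpha\alpha^Tv=(\alpha\cdot v)\,\alpha$. This action preserves the
product metric, of signature $(288,32)$.

The image $\rho(\fk)$ was identified with $\so(288,32)$ in \cite{KN13,KNV}.
Since our existence statements depend on this fact, we include a proof. Fix
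$i$ and consider the span of the operators $\beta\beta^T$ for all real roots
$\beta\in\alpha_i+2\Lambda$. It is invariant under a subgroup of finite index
in the lattice ${\rm O}(\Lambda)\subset{\rm O}(9,1)$, and hence under
$\so(9,1)$ by Borel's density theorem \cite{Borel}. As $\alpha_i\alpha_i^T$
is neither traceless nor pure trace, this span is the whole space
${\rm Sym}(\fh)={\bf 1}\oplus{\bf 54}$ of self-adjoint operators. The
invertible linear map $T\mapsto\frac14\tr\,T-T$ sends $\beta\beta^T$ to
$\frac12-\beta\beta^T$, so $\rho(\fk)$ contains
${\rm Sym}(\fh)\otimes\Gamma(\alpha_i)$ for each $i$. Commuting with the
elements $1\otimes\Gamma(\alpha_j)$ gives ${\rm Sym}(\fh)\otimes\so(32)$. The
rest of $\so(288,32)$ is spanned by
$[T\otimes\gamma,T'\otimes\gamma]=[T,T']\otimes\gamma^2$, because the
commutators $[T,T']$ span $\so(9,1)$ and the squares of antisymmetric
matrices $\gamma$ span the symmetric ones.

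We write $K$ for the simply connected double cover of $\KE$ \cite{GHKW,HK}.
It is generated by the circles $\exp(tx_i)$, and its (Kac--Peterson) topology
is the direct limit topology of the finite products of these circles. The
representation $\rho$ integrates to $K$ \cite{LK}, and is then continuous. The
conjugates of the $\rho(x_i)$ under $\rho(K)$ span $\so(288,32)$, so we can
select a basis $\rho(g_rx_{i_r}g_r^{-1})$ from them. The map
$(t_r)\mapsto\prod_r g_r\exp(t_rx_{i_r})g_r^{-1}$, followed by $\rho$, is a
chart at the identity. This supplies a local section, and therefore
\beq\label{fib}
\rho:\;K\longrightarrow{\rm SO}_0(288,32)
\eeq
is a locally trivial fibration onto the identity component. In particular,
homotopies can be lifted through $\rho$.

We need one result on the topology of $K$, which is due to K\"ohl
\cite{Koehl}: the inclusion ${\rm Spin}(16)\subset K$ defined by the
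${\rm E}_8$ subdiagram induces isomorphisms on $\pi_n$ for $n\le3$. (The
reason is that for $m=9,10$ the coset
${\rm K}({\rm E}_m)/{\rm K}({\rm E}_{m-1})$ is a double cover of a real flag
variety whose Bruhat cells of dimension at most six are those of
$\RR{\rm P}^6$.) Thus $\pi_1(K)=\pi_2(K)=0$, and the R-symmetry
$\iota:\SU(8)\to{\rm Spin}(16)\subset K$ induces an isomorphism on
$\pi_3=\ZZ$. By the Hurewicz theorem,
\beq\label{HK}
H^3(K,\ZZ)=\ZZ\,,\qquad H^4(BK,\ZZ)=\ZZ\,,
\eeq
where $BK$ is the classifying space. The generators restrict to the winding
class $\nu$ and to the second Chern class $c_2$ of SU(8), respectively.

Under SU(8) and the spatial rotation group Spin(3), the vector-spinor splits
into the 56 spin-$\frac12$ fermions and the spatial components of the eight
gravitinos \cite{KN15},
\beq\label{split}
V=({\bf 56},{\bf 2})_\RR\oplus({\bf 8},{\bf 4})_\RR\oplus
({\bf 8},{\bf 2})_\RR\,,
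\eeq
where the subscript denotes the underlying real space. The summands are
irreducible, of dimensions 224, 64 and 32. They are therefore mutually
orthogonal and definite, and the signature shows that only the last one is
negative. In \cite{MN18} the ${\bf 56}$ and the ${\bf 8}$ are rotated
independently of one another. Calling these two complex spaces $A$ and $B$,
we obtain a homomorphism $\phi$ from $\SU(56)\times\SU(8)$ to
${\rm SO}(288)\times{\rm SO}(32)$, under which the positive and negative
parts of $V$ are
\beq\label{phi}
V_+=(2A\oplus4B)_\RR\,,\qquad V_-=(2B)_\RR\,.
\eeq
The R-symmetry is the special case $A=\wedge^3B$, that is,
$\rho(\iota(b))=\phi(\wedge^3b,b)$.

We now let these transformations depend on a point of a manifold $M$. For
gauge fields, $A$ and $B$ become vector bundles over $M$ with structure groups
SU(56) and SU(8), and (\ref{phi}) defines a bundle $\phi(A,B)$ with an
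indefinite metric. Our main result is the following.

\smallskip
{\em (I) If $\dim M\le6$, a continuous gauge transformation
$(a,b):M\to\SU(56)\times\SU(8)$ satisfies $\phi(a,b)=\rho(g)$ for some
continuous $g:M\to K$ if and only if
\beq\label{I1}
2\big[\nu(a)-15\,\nu(b)\big]=0\quad\mbox{in }H^3(M,\ZZ)\,.
\eeq
If $\dim M\le7$, the bundle $\phi(A,B)$ is associated via $\rho$ with a
principal $K$-bundle if and only if
\beq\label{I2}
2\big[c_2(A)-15\,c_2(B)\big]=0\quad\mbox{in }H^4(M,\ZZ)\,.
\eeq
In that case every connection on $A$ and $B$ is the image of a $\fk$-valued
connection.}
\smallskip

To prove this, let $\widetilde G$ be the universal cover of
${\rm SO}_0(288,32)$. Both $\rho$ and $\phi$ factor through $\widetilde G$,
since their domains are simply connected. The group $\widetilde G$ retracts
onto ${\rm Spin}(288)\times{\rm Spin}(32)$, whose only homotopy group below
degree seven is $\pi_3=\ZZ\oplus\ZZ$. For $\dim M\le7$ its bundles are
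therefore classified by two classes $\lambda_\pm\in H^4(M,\ZZ)$. These are
the spin characteristic classes $-\frac12p_1(V_\pm)$, which are additive and
do not depend on the choice of spin structure \cite{CCV}. On the real bundle
underlying an SU($N$) bundle, $\lambda$ equals $c_2$. Hence (\ref{phi}) gives
\beq\label{lam}
\lambda_+=2c_2(A)+4c_2(B)\,,\qquad\lambda_-=2c_2(B)\,.
\eeq
The Dynkin index of the ${\bf 56}$ of SU(8) is $\binom62=15$, where we always
normalize the defining representation to index one. For $A=\wedge^3B$ we thus
get $\lambda_+=34\,c_2(B)$ and $\lambda_-=2\,c_2(B)$. By (\ref{HK}), an
element of $H^4(BK,\ZZ)$ is determined by its restriction to SU(8). The
relation
\beq\label{17}
\lambda_+=17\,\lambda_-
\eeq
consequently holds for {\em every} $K$-bundle. Inserting (\ref{lam}) yields
(\ref{I2}). Conversely, if (\ref{I2}) holds, then $\phi(A,B)$ and
$\phi(\wedge^3B,B)$ have the same classes $\lambda_\pm$ and are isomorphic.
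The second of these is associated with the $K$-bundle obtained by applying
$\iota$ to the transition functions of $B$.

To lift a connection $\omega$, we transport it to $\phi(\wedge^3B,B)$ by a
smooth isomorphism and choose any SU(8) connection $\omega_8$ on $B$. Since
$\fk$ is a sum of finite-dimensional SU(8) representations, there is an
SU(8)-equivariant linear map $\sigma:\so(288,32)\to\fk$ with
$\rho\circ\sigma={\rm id}$. The difference $\omega-\rho(\omega_8)$ transforms
as a tensor, so
\beq
\widehat\omega=\omega_8+\sigma\big(\omega-\rho(\omega_8)\big)
\eeq
is a globally defined $\fk$-valued connection. Its image under $\rho$ is
$\omega$, and its curvature is mapped to that of $\omega$.

For gauge transformations the argument runs one degree lower. If
$\dim M\le6$, maps $M\to\widetilde G$ are classified up to homotopy by two
classes in $H^3(M,\ZZ)$. Two maps with the same projection to
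${\rm SO}_0(288,32)$ differ by a locally constant factor and have the same
classes. For $\phi(a,b)$ the classes are given by (\ref{lam}), with $\nu$ in
place of $c_2$, and for $\rho(g)$ they obey (\ref{17}), again by (\ref{HK}).
So (\ref{I1}) is necessary. If it holds, $\phi(a,b)$ is homotopic to
$\rho(\iota(b))$. Lifting this homotopy through (\ref{fib}), starting from
$\iota(b)$, produces the required map $g$. This proves (I). We note that
(\ref{I2}) is unchanged if the factors ${\bf 2}$ and ${\bf 4}$ in
(\ref{split}) are twisted with a Spin(3) bundle. Its class $c_2$ enters
$\lambda_+$ with coefficient $56+8\cdot10=136$ and $\lambda_-$ with
coefficient 8, and so drops out of (\ref{17}).

In order to apply (I) to the scheme of \cite{MN18}, we must take into account
that SU(2)$_w$ and SU(3)$_f$ do not commute there. On the three families of
doublets, which span $\CC^2\otimes\CC^3$, the family group acts as
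${\rm diag}(U^*,U)$. Both groups preserve the symplectic form
$\epsilon\otimes\delta$ and so act through USp(6), a group familiar from the
family model of \cite{KuoN}. Under the image $\su(3)_L$ of the family algebra,
$\usp(6)$ splits into real irreducible pieces of dimensions 8, 1 and 12. The
weak generators meet the last two pieces, and they annihilate the weak
singlets. They therefore generate, together with $\su(3)_f$, all of $\usp(6)$
on the doublets and a separate $\su(3)_R$ on the singlets. All the symmetries
of \cite{MN18} are thus accounted for by
\beq\label{H}
H=\SU(3)_c\times{\rm USp}(6)\times\SU(3)_R\times{\rm U}(1)_Y\,.
\eeq
The Goldstinos transform like the gravitinos, so that $A=F\oplus B$, where $F$
comprises the 48 quarks and leptons. With subscripts giving $6Y$,
\begin{align}
F={}&(\tri,\six,\one)_1\oplus(\one,\six,\one)_{-3}
 \oplus(\atri,\one,\tri)_{-4}\nonumber\\
&\oplus(\atri,\one,\atri)_2\oplus(\one,\one,\tri)_0
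 \oplus(\one,\one,\atri)_6\,,\label{F}\\[1mm]
B={}&(\tri,\one,\one)_2\oplus(\one,\one,\one)_4\oplus\mbox{conjugates}\,.
\label{B}
\end{align}
Here (\ref{B}) is the assignment of fractionally charged, colored gravitinos
adopted in \cite{MN18}. We use it except where we say otherwise.

Let $k_c$, $k_L$, $k_R$ be the second Chern classes of the defining bundles of
the three simple factors of $H$, and let $f$ be the first Chern class of the
line bundle with $6Y=1$. Since $H^4(BH,\ZZ)$ has no torsion, $c_2(F)$ and
$c_2(B)$ can be read off from the Dynkin indices and from
$\tr_F(6Y)^2=360$, $\tr_B(6Y)^2=56$:
\begin{align}
c_2(F)&=12k_c+4k_L+8k_R-180f^2\,,\nonumber\\
c_2(B)&=2k_c-28f^2\,.\label{c2}
\end{align}
The criterion (\ref{I2}) reads $2[c_2(F)-14c_2(B)]=0$, that is,
\beq\label{rule}
8\big(k_L+2k_R-4k_c+53f^2\big)=0\,.
\eeq
On a closed oriented four-manifold these classes are integers, and the factor
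8 can be dropped. For SM fields we have $k_L=3k_w$ and $k_R=0$. For fields of
$\SU(3)_c\times\SU(3)_f$ we have $k_L=2k_f$, $k_R=k_f$ and $f=0$. The
necessary and sufficient conditions for a lift are therefore
\beq\label{SMrule}
4k_c=3k_w+53f^2\qquad\mbox{and}\qquad k_c=k_f\,,
\eeq
respectively. By (\ref{I1}), the same conditions without the term $f^2$ govern
the winding numbers of gauge transformations on a closed oriented
three-manifold.

It follows that every topologically trivial SM gauge field or gauge
transformation, chiral or not, is realized by $\KE$. So is a field with three
color and four weak instantons. A lone QCD instanton on $S^4$ is not, but it
becomes so when accompanied by a family instanton. The locking of color to
family, introduced in \cite{GM} to fit the spectrum, thus survives in $\KE$ as
a condition on topological charges, although it no longer constrains the
fields locally. No other gravitino assignment removes the obstruction. If
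$I_B$ is the index of $B$ under SU(3)$_c$ or SU(2)$_w$, the corresponding
instanton number enters $c_2(F)-14c_2(B)$ with coefficient $12-14I_B\neq0$.

We turn next to the question of subgroups. It can be answered by applying (I)
to flat bundles, and no continuity assumption is needed.

\smallskip
{\em (II) Let a compact connected Lie group $G$ act on $V$ through
$\SU(56)\times\SU(8)$. If this action lifts to a homomorphism of abstract
groups $G\to K$, then every generator $X$ of $G$ obeys
\beq\label{II}
\Delta(X)\equiv\tr_AX^2-15\,\tr_BX^2=0\,.
\eeq}

Indeed, let $X$ generate a circle in $G$, normalized to have integer
eigenvalues, and let $p$ be a prime. The restriction of the lift to the
subgroup $\ZZ_p$ of this circle defines a flat $K$-bundle over the lens space
$S^5/\ZZ_p$. The fourth cohomology of this space is $\ZZ_p$, generated by
$\xi^2$, where $\xi$ is the first Chern class of the basic flat line bundle.
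The bundles $A$ and $B$ are sums of powers of this line bundle, with exponents
the eigenvalues of $X$. As $X$ is traceless, $2c_2(A)=-(\tr_AX^2)\,\xi^2$, and
likewise for $B$. Condition (\ref{I2}) now says that $p$ divides $\Delta(X)$.
This holds for all $p$, so $\Delta(X)=0$. Multiples of such $X$ are dense in
the Lie algebra of $G$, and (II) follows.

For $A=F\oplus B$ we have $\Delta=\tr_FX^2-14\,\tr_BX^2$. Since
$12-14I_B\ne0$, neither SU(3)$_c$ nor SU(2)$_w$ lifts, for any choice of $B$.
With (\ref{B}), and with $Q$ the electric charge and $Q_0$ the unshifted
supergravity charge of \cite{GM}, we find
\beq\label{table}
\begin{array}{c|rrrrrr}
X&\lambda^3_c&\tau^3_w&6Y&3Q&-{\rm i}\cI&6Q_0\\ \hline
\tr_FX^2&24&24&360&144&48&336\\
\tr_BX^2&4&0&56&14&8&24\\
\Delta&-32&24&-424&-52&-64&0
\end{array}
\eeq
where $\lambda^3_c$ and $\tau^3_w$ are the usual Gell-Mann and Pauli matrices.
The last column is a check, as $Q_0$ belongs to SU(8). The others show that
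even the electromagnetic U(1) and the U(1) generated by $\cI$ fail to lift as
groups. In each of the first five cases the subgroup $\ZZ_5$ already has no
lift.

One might hope that these obstructions are only global, and that the SM
commutation relations can still be satisfied in $\fk$. This is a separate
question, because a general element of $\fk$ does not exponentiate to $K$. It
is answered by an algebraic counterpart of (\ref{17}).

\smallskip
{\em (III) On every finite-dimensional simple subalgebra $\fs$ of
$\fk\otimes\CC$,
\beq\label{III}
\tr_V(X_1X_2)=18\,\tr_S(X_1X_2)\,.
\eeq}

For the proof we show that the Lie algebra homology $H_3(\fk)$ is spanned by
the cycles
\beq\label{z}
z_{ij}=x_i\wedge x_j\wedge[x_i,x_j]
\eeq
of the $\so(3)$ subalgebras attached to the edges of the Dynkin diagram. Filter
$\fk$ by the height of roots, and the chain complex $\wedge^\bullet\fk$ by
total height. The associated graded objects are the subalgebra $\fn_+$ spanned
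by the positive root spaces of $\E$, and its complex $\wedge^\bullet\fn_+$. By
the theorem of Garland and Lepowsky \cite{GL}, $H_3(\fn_+)$ has a basis
labeled by the Weyl group elements $w=s_is_js_l$ of length three. The class
labeled by $w$ is the wedge product of the root vectors for $\alpha_i$,
$s_i\alpha_j$ and $s_is_j\alpha_l$.

Most of these classes are removed by a parity argument. The automorphisms
$\exp(\pi\,{\rm ad}\,x_i)$ multiply the root space of $\alpha$ by
$(-1)^{\alpha\cdot\alpha_i}$, so they generate a finite group that preserves
the filtration. This group acts trivially on $H_3(\fk)$, because
${\rm ad}\,x_i$ is locally finite and maps cycles to boundaries. Every cycle is
therefore homologous to its average, which is invariant. The leading term of an
invariant cycle involves only weights whose products with all $\alpha_i$ are
even. Since $\Lambda$ is unimodular, these weights lie in $2\Lambda$. If $i,j,l$
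are distinct, $\alpha_l$ occurs with coefficient one in
$\alpha_i+s_i\alpha_j+s_is_j\alpha_l$, and the class is excluded. There remain
the elements $w=s_is_js_i$ with $i,j$ adjacent, whose classes
$e_i\wedge e_j\wedge[e_i,e_j]$ are the leading terms of (\ref{z}). We can thus
cancel the leading term of any invariant three-cycle by subtracting the
boundary of an invariant chain and a combination of the $z_{ij}$. Induction on
the height proves the claim.

Now consider the three-cocycle
\beq
\Omega(X_1,X_2,X_3)=(\tr_V-18\,\tr_S)\big(X_1[X_2,X_3]\big)\,.
\eeq
Its value on $z_{ij}$ is $(\tr_V-18\,\tr_S)\,x_i^2$. The first factor in
(\ref{RS}) has nine eigenvalues $\frac12$ and one eigenvalue $-\frac32$, so
that
\beq
\tr_V\,x_i^2=-32\big(\tfrac94+\tfrac94\big)=-144\,,\quad\tr_S\,x_i^2=-8\,.
\eeq
Hence $\Omega$ vanishes on $H_3(\fk)$ and is a coboundary, and so is its
restriction to $\fs$. On $\fs$ the difference of the two sides of (\ref{III})
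is a multiple of the Killing form. The three-cocycle built from the Killing
form is not a coboundary \cite{CE}, so the multiple is zero. This proves (III).

Dynkin indices are integers, and so (III) requires the index of $V$ to be
divisible by 18. By (\ref{phi}) this index is $4I_A+12I_B=4I_F+16I_B$. A simple
algebra can therefore lift to $\fk$ only if
\beq\label{mod9}
I_F+4I_B\equiv0\pmod 9\,.
\eeq
Both $\su(3)_c$ and $\su(2)_w$ have $I_F=12$ and would need $I_B\equiv6$
modulo 9. The eight-dimensional representations of $\su(3)$ have index 0, 1, 2,
5 or 6, and only the octet has index 6. But if $B$ is a color octet, then
$\su(2)_w$ acts trivially on it by Schur's lemma, and has $I_B=0$. Thus {\em
the SM algebra does not lift to $\fk$ for any assignment of the gravitinos}.

With the assignment (\ref{B}) more can be said. For a simple subalgebra with
embedding indices $(j_c,j_L,j_R)$ in the three simple factors of (\ref{H}),
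condition (\ref{mod9}) becomes
\beq\label{j}
j_L+2j_R\equiv4j_c\pmod 9\,.
\eeq
An $\su(2)$ inside the SM algebra has $j_R=0$, $j_c\in\{0,1,4\}$ and
$j_L\in\{0,3\}$, with $j_c$ and $j_L$ not both zero. None of these five cases
satisfies (\ref{j}), so {\em no non-abelian subalgebra of the SM algebra
lifts}. Gell-Mann's diagonal $\su(3)$, with indices $(1,2,1)$, does lift, as it
lies in $\su(8)$. It is moreover {\em maximal} among the semisimple subalgebras
of the Lie algebra of $H$ that lift. To see this, note that a larger one
projects onto $\su(3)_c$, onto $\su(3)_R$, and onto either $\su(3)_L$ or
$\usp(6)$. Each of these three simple algebras is the image of exactly one of
its simple ideals. There are at least two ideals, so one of them lies in a
single factor. Its indices are $(1,0,0)$, $(0,0,1)$, $(0,2,0)$ or $(0,1,0)$, all
of which violate (\ref{j}).

Passing to ${\rm K}({\rm E}_{11})$ \cite{West}, in any of its real forms, does
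not help. The proof of (III) carries over, since a vector of the ${\rm E}_{11}$
root lattice which has even products with all simple roots and is not
divisible by two involves at least five nodes. For the vector-spinor of
dimension $11\cdot32=352$ the factor 18 becomes 19. The gravitino now includes
its time component, so the index of color is $4I_A+16I_B=48+20I_B$. This is not
divisible by 19 for $0\le I_B\le6$.

None of the obstructions can be seen at the level of a finite-dimensional
quotient algebra. Let $V=V_1,V_2,\dots$ be any sequence of finite-dimensional
representations of $\fk$, and let $\fq_n$ be the image of $\fk$ on
$V_1\oplus\dots\oplus V_n$. By Levi's theorem a semisimple subalgebra of
$\fq_n$ lifts to $\fq_{n+1}$. Starting from $\fq_1=\so(288,32)$, we obtain an
action of the SM algebra on the whole sequence, which on each finite part is
given by elements of $\fk$. The SM algebra thus embeds into the inverse limit
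of the $\fq_n$. By (III), a realization of the scheme by a true subalgebra must
go beyond $\fk$, for instance to a completion of this kind.

Whether the gauge fields of an emergent space-time have to be $\KE$
connections is a dynamical question which we have not addressed. The
kinematics of the proposal of \cite{MN18} can, however, now be stated
precisely: (1) it extends from a single point to all gauge transformations and
gauge fields obeying (\ref{I1}) and (\ref{I2}), and to no others; (2) for these
fields, color instantons must be accompanied by electroweak or family topology
according to (\ref{rule}); and (3) the SM symmetry exists in a quotient of
$\KE$ but not as a subgroup or subalgebra, whereas Gell-Mann's
SU(3)$\,\times\,$U(1) exists in both senses.

\end{document}
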